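\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,mathtools,mathrsfs,enumitem,microtype}
\usepackage{hyperref}

\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(1)}{\begin{enumerate}[label={\upshape (\arabic*)}, leftmargin=2pc]}{\end{enumerate}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pre}[2]{\prescript{#1}{}{#2}}
\newcommand{\Cantor}{\pre{\omega}{2}}
\newcommand{\Nbhd}{{\boldsymbol N}\!}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rest}{\mathpunct{\upharpoonright}}
\newcommand{\setof}[2]{\{ #1 \mid #2 \}}
\newcommand{\density}{\mathscr{D}}
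\newcommand{\oscillation}{\mathscr{O}}
\newcommand{\cchar}[1]{\boldsymbol{\chi}_{#1}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\leqLR}{\leq_{\mathrm{LR}}}
\newcommand{\markdef}[1]{\textbf{#1}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[The density function at random points]{The density function at random points of the Cantor space and almost everywhere domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D32, 03E15, 28A05}

\begin{abstract}
A Martin-L\"of random point is density random if it satisfies the Lebesgue density theorem for all effectively compact sets.
We prove that every real is LR-reducible to a density random point, and that no LR-hard point is Oberwolfach random.
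It follows that density randomness is strictly weaker than Oberwolfach randomness, and that a random point computes all K-trivial sets if and only if it is almost everywhere dominating.
This decides the two implications that remained open after the solution of the covering problem.
We also answer three questions of Andretta and Camerlo on the density function of compact sets.
\end{abstract}
\maketitle

\section{Statement of the main results}
Let \( \mu \) be the coin-tossing measure on \( \Cantor \).
For \( A \subseteq \Cantor \) measurable, \( \density_A ( z ) \) denotes the limit, if there is one, of the proportion of \( A \) in the basic neighborhoods of \( z \).
By Lebesgue's theorem \( \density_A \) agrees with the characteristic function \( \cchar{A} \) outside a null set.
Andretta and Camerlo~\cite{AC17} fix a compact set \( K \) and ask what \( \density_K \) can do on this null set.
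They show that its intermediate values can form any analytic subset of \( ( 0 ; 1 ) \).
Here we fix the point instead, and ask how it behaves with respect to all effectively compact sets at once.

Call a Martin-L\"of random point \( z \) \emph{density random} if \( \density_K ( z ) = \cchar{K} ( z ) \) for every effectively compact \( K \).
The study of these points led to the solution of the covering problem for the K-trivial sets, see~\cite{BDG14}.
It produced the following implications, valid for every random \( z \) (the definitions are in Section~\ref{sec:preliminaries}):
\[
\text{not LR-hard} \ \overset{(1)}{\Longrightarrow} \ \text{Oberwolfach random} \ \overset{(2)}{\Longrightarrow} \ \text{density random} \ \overset{(3)}{\Longrightarrow} \ \emptyset' \not\leqT z .
\]
Implications (1) and (2) are due to Bienvenu, Greenberg, Ku\v{c}era, Nies, and Turetsky~\cite{BGKNT16}, who also proved that a random point fails to be Oberwolfach random exactly when it computes all K-trivial sets.
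Implication (3) is due to Bienvenu, H\"olzl, Miller, and Nies~\cite{BHMN14}, and Day and Miller~\cite{DM15} showed that it cannot be reversed.
These papers leave open whether (1) and (2) can be reversed (see also~\cite{MNZ16}), and to our knowledge neither question has been answered since.

We settle both.
Implication (1) is an equivalence: \emph{a random point computes all K-trivial sets if and only if it is LR-hard, that is, if and only if it is almost everywhere dominating} (Theorem~\ref{th:main}).
Thus, among the random points, almost everywhere domination amounts to computing one fixed K-trivial set (Corollary~\ref{cor:cone}).
Implication (2) is strict: \emph{there is a density random point that is not Oberwolfach random}.
In fact every real is LR-reducible to a density random point (Theorem~\ref{th:cofinal}), although by (3) no such point computes \( \emptyset' \).

The closest earlier result to the first theorem that we know of is due to Ku\v{c}era and Nies~\cite{KN11}: no superhigh set is weakly Demuth random.
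It applies to the LR-hard sets, which are superhigh~\cite{Sim07}, but weak Demuth tests form a much larger class than Oberwolfach tests.
As for the second theorem, Khan~\cite{Kha16} showed that a point which has density one in every effectively compact set containing it may compute \( \emptyset' \); such a point cannot be random.

The proofs rest on two constructions, carried out in Section~\ref{sec:constructions}.
The first one codes an arbitrary element of the Baire space into a density random point, up to a list of candidates of computably bounded length.
The second one covers the LR-hard points by Oberwolfach tests.

Section~\ref{sec:hyperspace} is independent of the rest and more elementary.
It answers the three questions asked in~\cite{AC17}: the graph of the density function on the hyperspace of compact sets is \( \bPi^0_4 \)-complete, the upper density and the oscillation are not of Baire class \( 2 \), and the spongy compact sets do not form a \( 2 \)-\( \bSigma^1_1 \)-complete family.

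\section{Notation and preliminaries}\label{sec:preliminaries}
For sequences and densities we adopt the notation of~\cite{AC17}.
Unexplained notions from computability theory can be found in~\cite{Nie09}, and those from descriptive set theory in~\cite{Kec95}.

\subsection{Sequences and averages}
The length of a finite sequence \( u \) is \( \lh u \), concatenation is denoted by \( \conc \), and \( 0^{(N)} \) is the sequence of \( N \leq \omega \) zeros.
For \( u \in \pre{<\omega}{2} \) let \( \Nbhd_u = \setof{ x \in \Cantor }{ u \subset x } \).
The \markdef{average} of a measurable \( f \geq 0 \) at \( u \) is
\[
\av_u ( f ) = 2^{\lh u} \int_{\Nbhd_u} f \, d\mu ,
\]
so that \( \density_A ( z ) = \lim_n \av_{z \rest n} ( \cchar{A} ) \).
Taking \( \limsup \) and \( \liminf \) we obtain the \markdef{upper density} \( \overline{\density}_A ( z ) \) and the \markdef{lower density} \( \underline{\density}_A ( z ) \).
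Their difference is the \markdef{oscillation} \( \oscillation_A ( z ) \).

\subsection{Effective methods}
A set \( U \subseteq \Cantor \) is \markdef{effectively open} if it is the union of a computable non-decreasing sequence of clopen sets \( U [ s ] \).
Its complement is \markdef{effectively compact}.
A \markdef{step function} is a locally constant function from \( \Cantor \) to the non-negative rationals.
The supremum of a computable sequence of step functions is \markdef{lower semicomputable}.

Fix a universal Martin-L\"of test \( ( V_n )_n \), with \( \mu ( V_n ) \leq 2^{-n} \).
A point is \markdef{random} if it is not in \( \bigcap_n V_n \).
Equivalently, every integrable lower semicomputable function is finite at this point.

Let \( \mathrm{K}^x \) be prefix-free complexity relative to the oracle \( x \), and put \( \mm^x ( n ) = 2^{ - \mathrm{K}^x ( n ) } \).
We use three standard facts:
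\begin{itemize}
\item
\( \sum_n \mm^x ( n ) \leq 1 \) for all \( x \);
\item
the set \( \setof{ x }{ \mm^x ( n ) > q } \) is effectively open, uniformly in \( n \) and in the rational \( q \);
\item
if \( \nu \colon \omega \to [ 0 ; \infty ) \) is summable and can be approximated from below computably in \( x \), then \( \nu \leq c \cdot \mm^x \) for some constant \( c \) (the coding theorem).
\end{itemize}
A set \( a \) is \markdef{K-trivial} if \( \mathrm{K} ( a \rest n ) - \mathrm{K} ( n ) \) is bounded above.

\subsection{Domination}
Write \( a \leqLR z \) if every point random relative to \( z \) is random relative to \( a \), and say that \( z \) is \markdef{LR-hard} if \( \emptyset' \leqLR z \).
Following Dobrinen and Simpson~\cite{DS04}, \( z \) is \markdef{almost everywhere dominating} if, for almost all \( x \), each function computable from \( x \) is dominated by a function computable from \( z \).

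\begin{theorem}[Kjos-Hanssen, Miller, and Solomon~\cite{KMS12}]\label{th:KMS}
\leavevmode
\begin{enumerate-(a)}
\item\label{th:KMS-a}
\( a \leqLR z \) if and only if \( \mm^a \leq c \cdot \mm^z \) for some constant \( c \).
\item\label{th:KMS-b}
A point is LR-hard if and only if it is almost everywhere dominating.
\end{enumerate-(a)}
\end{theorem}

\subsection{Oberwolfach randomness}
An \markdef{Oberwolfach test} is a non-increasing sequence \( ( G_m )_m \) of uniformly effectively open sets such that
\[
\mu ( G_m ) \leq \beta - \beta_m \qquad ( m \in \omega )
\]
for some computable non-decreasing sequence of rationals \( ( \beta_m )_m \) with finite limit \( \beta \).
It \markdef{captures} the points of \( \bigcap_m G_m \).
A point captured by no such test is \markdef{Oberwolfach random}.
(In~\cite{BGKNT16} these tests are called left-c.e.\ bounded, and they are shown to yield the same randomness notion as the original definition.)

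The next theorem collects the earlier results that we need.

\begin{theorem}\label{th:known}
Let \( z \) be random.
\begin{enumerate-(a)}
\item\label{th:known-a}
If \( z \) is not Oberwolfach random, then it is LR-hard and it computes every K-trivial set~\cite{BGKNT16}.
\item\label{th:known-b}
There is a K-trivial set that no Oberwolfach random point computes~\cite{BGKNT16}.
\item\label{th:known-c}
\( \emptyset' \leqT z \) if and only if \( \underline{\density}_K ( z ) = 0 \) for some effectively compact \( K \ni z \)~\cite{BHMN14}.
\item\label{th:known-d}
If \( \emptyset' \not\leqT z \), then every c.e.\ set computable from \( z \) is K-trivial~\cite{HNS07}.
\end{enumerate-(a)}
\end{theorem}

\section{Some basic results}
Density randomness can be certified by a single function.
Let \( ( U_e )_e \) be an effective list of all effectively open sets, and define
\[
f_s = \sum_{e < s} 2^{-e-2} \cchar{U_e [ s ]} + \frac{1}{4} \sum_{n < s} \cchar{V_n [ s ]} , \qquad f = \sup_s f_s .
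\]
The \( f_s \) form a computable non-decreasing sequence of step functions, and \( \int f \, d\mu \leq 1 \).

\begin{lemma}\label{lem:criterion}
Suppose that for each \( \varepsilon > 0 \) there is an \( s \) such that \( \av_{z \rest n} ( f - f_s ) \leq \varepsilon \) for all sufficiently large \( n \).
Then \( z \) is density random.
\end{lemma}

\begin{proof}
Let \( \varepsilon \) and \( s \) be as in the statement.
For \( t \geq s \) the function \( f_t - f_s \) is constant near \( z \), so \( f_t ( z ) - f_s ( z ) \leq \varepsilon \).
Hence \( f ( z ) < \infty \), so \( z \notin \bigcap_n V_n \) and \( z \) is random.

Let \( K = \Cantor \setminus U_e \).
If \( z \notin K \) then \( \density_K ( z ) = 0 \), since \( K \) is closed.
If \( z \in K \), then some neighborhood of \( z \) misses the clopen set \( U_e [ s ] \), and on this neighborhood \( f - f_s \geq 2^{-e-2} \cchar{U_e} \).
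Thus \( \overline{\density}_{U_e} ( z ) \leq 2^{e+2} \varepsilon \).
As \( \varepsilon \) is arbitrary, \( \density_K ( z ) = 1 \).
\end{proof}

For \( B \) clopen, \( j \in \omega \), and \( s \leq t \), the \markdef{halo} \( H_j ( B , s , t ) \) is the union of all \( \Nbhd_u \subseteq B \) such that \( \av_u ( f_t - f_s ) > 2^{-j} \).
The dyadic maximal inequality takes the following form.

\begin{lemma}\label{lem:halo}
The set \( H_j ( B , s , t ) \) is clopen and can be computed from \( j , B , s , t \).
It is empty for \( t = s \), it is non-decreasing in \( t \), and
\[
\mu \bigl ( H_j ( B , s , t ) \bigr ) \leq 2^j \int_B ( f_t - f_s ) \, d\mu .
\]
\end{lemma}

\begin{proof}
If \( B \), \( f_s \), and \( f_t \) depend only on the first \( N \) coordinates, then only the \( u \) of length \( \leq N \) need be considered.
The minimal \( u \) occurring in the definition give a partition of the halo, and each of them satisfies \( \mu ( \Nbhd_u ) \leq 2^j \int_{\Nbhd_u} ( f_t - f_s ) \, d\mu \).
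Summing over these \( u \) gives the inequality.
The other statements are immediate.
\end{proof}

Note that the right-hand side involves only the mass that \( f \) acquires \emph{inside} \( B \).
Halos in disjoint sets must therefore be paid for separately.
General Oberwolfach tests have no such property, and the first construction exploits this difference.

\section{Two constructions}\label{sec:constructions}
\subsection{The first construction}
To each \( \sigma \in \pre{<\omega}{\omega} \) we assign a clopen set, which is moved elsewhere whenever too much of it is covered by halos.
A branch \( g \) then determines a nested sequence of compact sets, as in the codings of Ku\v{c}era~\cite{Kuc85} and G\'acs~\cite{Gac86}.
Removing halos to control the density goes back to~\cite{BHMN14,DM15}.
A point may be assigned to different nodes at different times, so \( g \) cannot be decoded exactly.
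What we show is that the total measure used on each level has a computable bound.

\begin{theorem}\label{th:first}
There are sets \( T_j^x \subseteq \pre{j}{\omega} \), c.e.\ in \( x \) uniformly in \( j \) and \( x \), with the following property.
For every \( g \in \pre{\omega}{\omega} \) there are a density random \( z \) and a constant \( c \) such that for all \( j \)
\[
g \rest j \in T_j^z \quad \text{and} \quad | T_j^z | \leq c \cdot 32^j .
\]
\end{theorem}

\begin{proof}
Let \( m_\emptyset = 1 \) and \( m_{\sigma \conc i} = 2^{-i-3} m_\sigma \), so that \( \sum_i m_{\sigma \conc i} = m_\sigma / 4 \).
A node \( \sigma \) is \emph{in play} at stage \( t \) if its length is \( \leq t \) and its entries are \( < t \).
At the end of stage \( t \) each such node has a \emph{territory}, which is a clopen set \( B_\sigma \) of measure \( m_\sigma \), assigned to it at some stage \( s_\sigma \leq t \).
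Its \emph{forbidden set} is
\[
F_\sigma ( t ) = \bigcup_{ \emptyset \neq \tau \subseteq \sigma } H_{\lh \tau} ( B_\tau , s_\tau , t ) .
\]
We will ensure that at the end of every stage
\begin{equation}\label{eq:invariant}
B_{\sigma \conc i} \subseteq B_\sigma , \qquad B_{\sigma \conc i} \cap B_{\sigma \conc i'} = \emptyset \ \text{ for } i \neq i' , \qquad \mu \bigl ( B_\sigma \cap F_\sigma ( t ) \bigr ) \leq m_\sigma / 2 .
\end{equation}
In particular, distinct nodes of the same length will have disjoint territories.

At stage \( 0 \) the root receives \( B_\emptyset = \Cantor \), and keeps it forever.
At stage \( t > 0 \) we treat the nodes in play by increasing length.
Suppose that \( \sigma \), of length \( j \), has been treated.
If \( \sigma \) received a new territory at this stage, we release the territories of all its immediate successors.
Otherwise we release the territory \( B \) of \( \sigma \conc i \), assigned at stage \( s \), if one of the following holds:
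\begin{enumerate}[label={\upshape (\Roman*)}, leftmargin=3pc]
\item\label{case:I}
\( \mu ( B \cap F_\sigma ( t ) ) > \mu ( B ) / 4 \);
\item\label{case:II}
\( \mu ( H_{j+1} ( B , s , t ) ) > \mu ( B ) / 4 \).
\end{enumerate}
Then, one at a time, each \( \sigma \conc i \) that is in play and has no territory receives a clopen subset of \( B_\sigma \setminus F_\sigma ( t ) \) of measure \( m_{\sigma \conc i} \), disjoint from the current territories of the other immediate successors of \( \sigma \).
Such a set can be found effectively: \( B_\sigma \setminus F_\sigma ( t ) \) is clopen of measure at least \( m_\sigma / 2 \), while the \( m_{\sigma \conc i} \) are dyadic and add up to \( m_\sigma / 4 \).
A new territory misses its forbidden set, and a retained one fails both \ref{case:I} and \ref{case:II}.
So \eqref{eq:invariant} is preserved.

An assignment made at stage \( s \) and released at stage \( t \) is said to be \emph{in force} at stages \( s , \dots , t - 1 \).
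Let \( c_j \) be the sum of the measures of the territories over all assignments ever made to nodes of length \( j \).

\begin{claim}\label{cl:total}
\( c_j \leq 16^j \).
\end{claim}

\begin{proof}[Proof of the Claim]
Clearly \( c_0 = 1 \).
We divide the assignments to nodes of length \( j + 1 \) into three groups.

Consider first those that are never released, or are released because the predecessor moved.
For a fixed assignment to a node \( \sigma \) of length \( j \), and for each \( i \), at most one assignment to \( \sigma \conc i \) of this kind is made while the former is in force.
So this group contributes at most \( c_j / 4 \).

Next consider those released because of \ref{case:I}.
Fix again an assignment to \( \sigma \).
While it is in force, so are the assignments to the initial segments of \( \sigma \), and hence \( F_\sigma ( t ) \) is non-decreasing.
Take two distinct assignments of this group made under it, with territories \( B , B' \), made at stages \( s \leq s' \) and released at stages \( t , t' \).
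If \( s' < t \), both are in force at stage \( s' \), so \( B \cap B' = \emptyset \).
If \( s' \geq t \), then \( B' \) misses \( F_\sigma ( s' ) \supseteq F_\sigma ( t ) \).
In both cases \( B \cap F_\sigma ( t ) \) and \( B' \cap F_\sigma ( t' ) \) are disjoint subsets of \( B_\sigma \).
By \ref{case:I}, the measures of all these territories add up to at most \( 4 m_\sigma \).
So this group contributes at most \( 4 c_j \).

Finally, if \( B \) is assigned at stage \( s \) and released at stage \( t \) because of \ref{case:II}, then by Lemma~\ref{lem:halo}
\[
\mu ( B ) \leq 2^{j+3} \sum_{s \leq v < t} \int_B ( f_{v+1} - f_v ) \, d\mu .
\]
For each \( v \), the territories of nodes of length \( j + 1 \) in force at stage \( v \) are pairwise disjoint.
So this group contributes at most \( 2^{j+3} \sum_v \int ( f_{v+1} - f_v ) \, d\mu \leq 2^{j+3} \).

Therefore \( c_{j+1} \leq 5 c_j + 2^{j+3} \), and the Claim follows by induction.
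\end{proof}

Every assignment to \( \sigma \) contributes \( m_\sigma > 0 \) to \( c_{\lh \sigma} \), so there are only finitely many of them.
From now on \( B_\sigma \) and \( s_\sigma \) denote the final values.
Let \( F_\sigma = \bigcup_{t \geq s_\sigma} F_\sigma ( t ) \).
By \eqref{eq:invariant} the compact set \( C_\sigma = B_\sigma \setminus F_\sigma \) has measure at least \( m_\sigma / 2 \), and \( C_{\sigma \conc i} \subseteq C_\sigma \).
Given \( g \), choose \( z \in \bigcap_j C_{g \rest j} \).

Let \( j \geq 1 \) and \( \sigma = g \rest j \).
For all large \( n \) we have \( \Nbhd_{z \rest n} \subseteq B_\sigma \).
Since \( z \) belongs to none of the halos \( H_j ( B_\sigma , s_\sigma , t ) \), for these \( n \) monotone convergence yields
\[
\av_{z \rest n} ( f - f_{s_\sigma} ) \leq 2^{-j} .
\]
By Lemma~\ref{lem:criterion}, \( z \) is density random.

Let \( T_j^x \) be the set of all \( \sigma \in \pre{j}{\omega} \) such that \( x \) belongs to a territory assigned to \( \sigma \) at some stage.
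These sets are uniformly c.e.\ in \( x \), and \( g \rest j \in T_j^z \).
The function \( x \mapsto \sum_j 32^{-j} | T_j^x | \) is lower semicomputable, and by Claim~\ref{cl:total} its integral is at most \( 2 \).
Its value at the random point \( z \) is therefore finite, and we take it as \( c \).
\end{proof}

\subsection{The second construction}
An LR-hard point must eventually give substantial weight to any number to which we give weight permanently.
So we name a number, and withdraw it as soon as too many oracles have given it weight; this familiar device also underlies results such as that of~\cite{KN11}.
The difficulty is that we need infinitely many such numbers, whose weights are summable, and a number of small weight can be withdrawn too often for an Oberwolfach test.
We let the weights vary instead.
Each withdrawal creates a debt, a larger debt means a larger weight, and all debts are paid off simultaneously by increasing \( \beta \).
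The analysis is a potential function argument, of the kind used for online algorithms.

\begin{theorem}\label{th:second}
Every LR-hard point is captured by an Oberwolfach test.
\end{theorem}

\begin{proof}
For each \( d \in \omega \) we run a construction, uniformly in \( d \).
It has a \emph{cell} for each \( k \geq 1 \).
Cell \( k \) has a rational \emph{debt} \( D_k \geq 0 \) and a \emph{counter}
\[
n_k = \lceil 4^k D_k \rceil .
\]
It also holds a \emph{request} \( r \), which is a natural number with a rational weight \( w ( r ) > 0 \) fixed when \( r \) is issued.
The \( i \)-th request of cell \( k \) is the code of the triple \( ( d , k , i ) \), so no request is used twice.
For an issued request \( r \) let
\[
A_r = \setof{ x \in \Cantor }{ \mm^x ( r ) > 4^{-d} w ( r ) } .
\]
These sets are uniformly effectively open.
As \( \sum_r w ( r ) \cchar{A_r} ( x ) \leq 4^d \sum_r \mm^x ( r ) \leq 4^d \) for all \( x \), we have
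\begin{equation}\label{eq:budget}
\sum_r w ( r ) \mu ( A_r ) \leq 4^d ,
\end{equation}
where \( r \) ranges over the requests of construction \( d \).

At stage \( 0 \) all debts are \( 0 \), cell \( k \) holds a request of weight \( 2^{-k} \), and \( \beta_0 = 0 \).
Stage \( s \geq 1 \) consists of three steps.
\begin{enumerate-(1)}
\item\label{step:1}
A cell \( k \leq s \) \emph{overflows} if its request \( r \) satisfies \( \mu ( A_r [ s ] ) > 4^{-k} \).
In this case we add \( 4^{-k} \) to \( D_k \), which raises \( n_k \) by one.
\item\label{step:2}
Let \( \Delta_s \) be the least \( u \geq 0 \) such that
\[
L_s ( u ) := \sum_k 2^{-k} \bigl \lceil 4^k \max ( D_k - u , 0 ) \bigr \rceil \leq 1 .
\]
Replace each \( D_k \) by \( \max ( D_k - \Delta_s , 0 ) \), and let \( \beta_s = \beta_{s-1} + \Delta_s + 2^{-s} \).
\item\label{step:3}
Each cell that overflowed in step~\ref{step:1}, or whose counter decreased in step~\ref{step:2}, withdraws its request and issues a new one of weight \( ( n_k + 1 ) 2^{-k} \).
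\end{enumerate-(1)}
Only finitely many debts are nonzero at any stage.
So \( L_s \) is non-increasing, right-continuous, eventually zero, and constant between finitely many rational jumps.
Hence \( \Delta_s \) exists, is rational, and can be computed.
At the end of every stage
\begin{equation}\label{eq:state}
\sum_k 2^{-k} n_k \leq 1 , \qquad n_k \leq 2^k , \qquad D_k \leq 2^{-k} ,
\end{equation}
and the request held by cell \( k \) has weight \( ( n_k + 1 ) 2^{-k} \).

\begin{claim}\label{cl:clock}
\( \beta = \lim_s \beta_s \) is finite.
\end{claim}

\begin{proof}[Proof of the Claim]
Consider the quantity
\[
\Psi = \sum_k 2^{-k} \int_0^{D_k} \lceil 4^k v \rceil \, dv .
\]
It is non-negative, and initially it is \( 0 \).
Suppose cell \( k \) overflows while it has counter \( n \) and request \( r \).
On the interval of length \( 4^{-k} \) added to the domain of integration, the integrand is at most \( n + 1 \).
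So \( \Psi \) increases by at most
\[
2^{-k} ( n + 1 ) 4^{-k} = w ( r ) 4^{-k} \leq w ( r ) \mu ( A_r ) .
\]
A request causes at most one overflow.
By \eqref{eq:budget}, all the increases of \( \Psi \) add up to at most \( 4^d \).
In step~\ref{step:2} of stage \( s \), the quantity \( \Psi \) decreases by \( \int_0^{\Delta_s} L_s ( u ) \, du \).
This is at least \( \Delta_s \), because \( L_s ( u ) > 1 \) for \( u < \Delta_s \).
Hence \( \sum_s \Delta_s \leq 4^d \).
\end{proof}

\begin{claim}\label{cl:count}
Let \( R ( k , m ) \) be the number of requests held by cell \( k \) from the end of stage \( m \) onwards.
Then
\[
4^{-k} R ( k , m ) \leq 2 ( \beta - \beta_m ) + 4 \cdot 2^{-k} .
\]
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose cell \( k \) overflows \( N \) times during the stages \( m + 1 , \dots , s \).
In this period \( N 4^{-k} \) is added to its debt and at most \( \beta - \beta_m \) is subtracted.
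The resulting debt is at most \( 2^{-k} \) by \eqref{eq:state}, so
\[
N 4^{-k} \leq \beta - \beta_m + 2^{-k} .
\]
The counter is at most \( 2^k \) at the end of stage \( m \), and it rises only through overflows.
So it decreases at most \( 2^k + N \) times in this period.
Thus at most \( 1 + 2 N + 2^k \) requests are held, and the Claim follows by letting \( s \to \infty \).
\end{proof}

In particular each cell \( k \) has a last request \( r_k \), which we call \emph{permanent}.
Any finitely many permanent requests are held simultaneously, so by \eqref{eq:state}
\begin{equation}\label{eq:permanent}
\sum_{k \geq 1} w ( r_k ) \leq 2 .
\end{equation}

We now define the test.
If \( k \leq s \) and cell \( k \) holds the same request \( r \) at the beginning and at the end of stage \( s \), let \( M_{k,s} = A_r [ s ] \).
Otherwise let \( M_{k,s} = \emptyset \).
The sets \( M_{k,s} \) arising from a single request are non-decreasing in \( s \) and have measure at most \( 4^{-k} \), since the cell did not overflow at those stages.
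Let
\[
G_m = \bigcup \setof{ M_{1,s} \cap \dots \cap M_{k,s} }{ k \geq 1 \text{ and } \beta_s - \beta_m \geq 2^{-k} } .
\]
These sets are uniformly effectively open, and \( G_{m+1} \subseteq G_m \).

Fix \( m \), and let \( k \geq 1 \) be least such that \( 2^{-k} \leq \beta - \beta_m \).
Every term of the union defining \( G_m \) has at least \( k \) factors and has \( s > m \).
So \( G_m \subseteq \bigcup_{s > m} M_{k,s} \), and by Claim~\ref{cl:count}
\[
\mu ( G_m ) \leq 4^{-k} R ( k , m ) \leq 6 ( \beta - \beta_m ) .
\]
Thus \( ( G_m )_m \) is an Oberwolfach test, as witnessed by \( ( 6 \beta_m )_m \).

This test captures every \( z \in \bigcap_k A_{r_k} \).
Indeed, given \( m \), choose \( k \) with \( 2^{-k} \leq \beta_{m+1} - \beta_m \).
For all sufficiently large \( s > m \) and all \( i \leq k \) we have \( z \in A_{r_i} [ s ] = M_{i,s} \), and hence \( z \in G_m \).

It remains to choose \( d \).
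Let \( \nu ( r ) = 2^{-d} w ( r ) \) if \( r \) is a permanent request of construction \( d \), and let \( \nu ( r ) = 0 \) if \( r \) is not a permanent request of any construction.
Then \( \nu \) is computable from \( \emptyset' \), and it is summable by \eqref{eq:permanent}.
If \( z \) is LR-hard, the coding theorem and Theorem~\ref{th:KMS}\ref{th:KMS-a} give a constant \( c \) such that \( \nu \leq c \cdot \mm^z \).
Take \( d \) with \( 2^d > c \).
Every permanent request \( r \) of construction \( d \) satisfies
\[
\mm^z ( r ) \geq c^{-1} 2^{-d} w ( r ) > 4^{-d} w ( r ) ,
\]
that is, \( z \in A_r \).
So the test built by construction \( d \) captures \( z \).
\end{proof}

\section{The main results}\label{sec:main}
The second construction supplies the converse of implication (1).

\begin{theorem}\label{th:main}
For a random point \( z \) the following are equivalent:
\begin{enumerate-(a)}
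\item\label{th:main-a}
\( z \) is not Oberwolfach random;
\item\label{th:main-b}
\( z \) computes every K-trivial set;
\item\label{th:main-c}
\( z \) is LR-hard;
\item\label{th:main-d}
\( z \) is almost everywhere dominating.
\end{enumerate-(a)}
\end{theorem}

\begin{proof}
By parts \ref{th:known-a} and \ref{th:known-b} of Theorem~\ref{th:known}, conditions \ref{th:main-a} and \ref{th:main-b} are equivalent and imply \ref{th:main-c}.
Conditions \ref{th:main-c} and \ref{th:main-d} are equivalent by Theorem~\ref{th:KMS}\ref{th:KMS-b}.
Finally, \ref{th:main-c} implies \ref{th:main-a} by Theorem~\ref{th:second}.
\end{proof}

The two constructions together show that implication (2) is strict.

\begin{theorem}\label{th:cofinal}
For every \( a \in \Cantor \) there is a density random \( z \) such that \( a \leqLR z \).

In particular, there is a density random point that is not Oberwolfach random.
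It is almost everywhere dominating and it computes every K-trivial set.
\end{theorem}

\begin{proof}
Let \( ( p_i )_i \) be an effective list of all finitely supported functions from \( \omega \) to the non-negative rationals, and write \( \| p \| = \sum_n p ( n ) \).
Choose \( 0 = \ell_0 < \ell_1 < \cdots \) such that \( \sum_{n \geq \ell_j} \mm^a ( n ) \leq 64^{-j} \).
Let \( g ( j ) \) be an index of the function that agrees with \( \mm^a \) on \( [ \ell_j ; \ell_{j+1} ) \) and vanishes elsewhere.
Then \( \| p_{g ( j )} \| \leq 64^{-j} \) and \( \mm^a = \sum_j p_{g ( j )} \).

Let \( z \) and \( c \) be obtained by applying Theorem~\ref{th:first} to \( g \).
Put
\[
S_j = \setof{ \sigma \in T_{j+1}^z }{ \| p_{\sigma ( j )} \| \leq 64^{-j} } , \qquad \nu = \sum_j \sum_{\sigma \in S_j} p_{\sigma ( j )} .
\]
The sets \( S_j \) are uniformly c.e.\ in \( z \), so \( \nu \) can be approximated from below computably in \( z \).
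It is summable, as
\[
\sum_n \nu ( n ) \leq \sum_j c \cdot 32^{j+1} \cdot 64^{-j} < \infty .
\]
Moreover \( \nu \geq \mm^a \), because \( g \rest ( j + 1 ) \in S_j \) for all \( j \).
By the coding theorem \( \mm^a \) is bounded by a multiple of \( \mm^z \), so \( a \leqLR z \) by Theorem~\ref{th:KMS}\ref{th:KMS-a}.

For the second part, take \( a = \emptyset' \) and apply Theorem~\ref{th:main}.
\end{proof}

\begin{corollary}\label{cor:cone}
\leavevmode
\begin{enumerate-(a)}
\item\label{cor:cone-a}
There is a K-trivial set \( a \) such that a random point is almost everywhere dominating if and only if it computes \( a \).
\item\label{cor:cone-b}
A c.e.\ set is K-trivial if and only if it is computable from every almost everywhere dominating random point.
\item\label{cor:cone-c}
There is a density random point \( z \) such that the c.e.\ sets computable from \( z \) are exactly the K-trivial ones.
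\end{enumerate-(a)}
\end{corollary}

\begin{proof}
For \ref{cor:cone-a}, take the set of Theorem~\ref{th:known}\ref{th:known-b} and apply Theorem~\ref{th:main}.
Let \( z \) be as in the second part of Theorem~\ref{th:cofinal}.
By Theorem~\ref{th:known}\ref{th:known-c} it does not compute \( \emptyset' \), so by Theorem~\ref{th:known}\ref{th:known-d} it witnesses \ref{cor:cone-c}.
This also proves the implication from right to left in \ref{cor:cone-b}, and the other implication is part of Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
By a theorem of Andrews, Cai, Diamondstone, Lempp, and Miller (see~\cite{MNZ16}), a random point is density random if and only if every left-c.e.\ martingale converges along it.
Hence the effective form of Doob's convergence theorem does not characterize Oberwolfach randomness either.
\end{remark}

By Theorem~\ref{th:main}, a random point computable from an Oberwolfach random point is Oberwolfach random.
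Our methods do not decide the analogous statement for the density function.

\begin{question}
Is every random point that is computable from a density random point itself density random?
\end{question}

\section{Subsets of the hyperspace}\label{sec:hyperspace}
Let \( \KK \) be the space of compact subsets of \( \Cantor \), with the Vietoris topology.
As in~\cite{AC17}, a point \( z \) is \markdef{blurry} for \( K \) if \( \oscillation_K ( z ) > 0 \), and it is \markdef{sharp} for \( K \) if \( \density_K ( z ) \) exists and lies in \( ( 0 ; 1 ) \).
The set \( K \) is \markdef{spongy} if it has a blurry point and no sharp point.
A set is \( 2 \)-\( \bSigma^1_1 \) if it is the intersection of an analytic set and a coanalytic set.

Andretta and Camerlo prove that the subsets
\[
\mathcal{B} = \setof{ ( K , z , r ) }{ \density_K ( z ) = r } , \qquad \mathcal{B}^+_{\leq} = \setof{ ( K , z , r ) }{ \overline{\density}_K ( z ) \leq r }
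\]
of \( \KK \times \Cantor \times [ 0 ; 1 ] \) are \( \bPi^0_4 \), that \( \overline{\density} \) and \( \oscillation \) are of Baire class \( 3 \) on \( \Cantor \times \KK \), and that the family of spongy compact sets is \( 2 \)-\( \bSigma^1_1 \).
They ask whether these three bounds are optimal.

\begin{theorem}\label{th:hyperspace}
\leavevmode
\begin{enumerate-(a)}
\item\label{th:hyperspace-a}
The sets \( \mathcal{B} \) and \( \mathcal{B}^+_{\leq} \) are \( \bPi^0_4 \)-complete.
\item\label{th:hyperspace-b}
Neither \( \overline{\density} \) nor \( \oscillation \) is of Baire class \( 2 \).
\item\label{th:hyperspace-c}
The family of spongy compact sets is not \( 2 \)-\( \bSigma^1_1 \)-complete.
\end{enumerate-(a)}
\end{theorem}

\begin{proof}
\ref{th:hyperspace-a} and \ref{th:hyperspace-b}.
Let \( X \) be a zero-dimensional Polish space.
Each \( \bPi^0_3 \) subset of \( X \) is a decreasing intersection of \( \bSigma^0_2 \) sets, and each of these is a countable disjoint union of closed sets.
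So a \( \bPi^0_3 \) set consists of the points lying in infinitely many terms of some sequence of closed sets.
Therefore, given a \( \bPi^0_4 \) set \( P \subseteq X \), there are closed sets \( C_{k,n} \) such that
\[
x \in P \iff \text{for every \( k \), the set } \setof{ n }{ x \in C_{k,n} } \text{ is finite.}
\]
Partition \( X \setminus C_{k,n} \) into clopen sets \( W_{k,n,i} \), \( i \in \omega \), and let
\[
E_{k,n} ( x ) = \begin{cases}
\Nbhd_{0^{(k)}} & \text{if } x \in C_{k,n} ,
\\
\setof{ 0^{(k)} \conc u \conc 0^{(\omega)} }{ u \in \pre{i}{2} } & \text{if } x \in W_{k,n,i} .
\end{cases}
\]
Each \( E_{k,n} \colon X \to \KK \) is continuous, and \( E_{k,n} ( x ) \) has measure \( 2^{-k} \) in the first case and \( 0 \) in the second.
List these maps as \( ( E_j )_j \), each pair \( ( k , n ) \) occurring once.
Then \( x \in P \) if and only if \( \mu ( E_j ( x ) ) \to 0 \).
The map
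\[
x \mapsto K_x = \{ 0^{(\omega)} \} \cup \bigcup_j 0^{(j^2)} \conc 1 \conc E_j ( x )
\]
is continuous, and the proportion of \( K_x \) in \( \Nbhd_{0^{(m)}} \) is \( \sum_{j^2 \geq m} 2^{m - j^2 - 1} \mu ( E_j ( x ) ) \).
This proportion is at most \( \sup_{j^2 \geq m} \mu ( E_j ( x ) ) \).
For \( m = j^2 \) it is at least \( \mu ( E_j ( x ) ) / 2 \), and for \( m = j^2 + 1 \) it is at most \( 4^{-j} \).
So the lower density of \( K_x \) at \( 0^{(\omega)} \) is always \( 0 \), and
\[
x \in P \iff \density_{K_x} ( 0^{(\omega)} ) = 0 \iff \overline{\density}_{K_x} ( 0^{(\omega)} ) = 0 \iff \oscillation_{K_x} ( 0^{(\omega)} ) = 0 .
\]
This proves \ref{th:hyperspace-a}.
It also proves \ref{th:hyperspace-b}, since the zero set of a function of Baire class \( 2 \) is \( \bPi^0_3 \).

\smallskip

\ref{th:hyperspace-c}.
Let \( \mathcal{E} \) be the set of all \( K \) such that \( 0 < \underline{\density}_K ( z ) \leq \overline{\density}_K ( z ) < 1 \) for some \( z \).
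By K\"onig's lemma, \( K \in \mathcal{E} \) if and only if there are a rational \( \varepsilon > 0 \) and an \( m \) such that, for every \( N \geq m \), some \( u \in \pre{N}{2} \) satisfies
\[
\varepsilon \leq \av_{u \rest n} ( \cchar{K} ) \leq 1 - \varepsilon \qquad ( m \leq n \leq N ) .
\]
The maps \( K \mapsto \av_u ( \cchar{K} ) \) are Borel, so \( \mathcal{E} \) is Borel.

Let \( \mathcal{S} \) be the analytic set of all \( K \) with a sharp point, and let \( \mathcal{C} \) be the coanalytic set of all \( K \) without blurry points.
A set in \( \mathcal{E} \) has a sharp or a blurry point, so it fails to be spongy exactly when it is in \( \mathcal{S} \).
A set outside \( \mathcal{E} \) has no sharp point, so it fails to be spongy exactly when it is in \( \mathcal{C} \).
Hence the non-spongy compact sets form the family
\[
\bigl ( \mathcal{S} \cup ( \KK \setminus \mathcal{E} ) \bigr ) \cap ( \mathcal{C} \cup \mathcal{E} ) ,
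\]
which is \( 2 \)-\( \bSigma^1_1 \).
This pointclass has a universal set, so it is not closed under complements in \( \Cantor \).
Therefore a set whose complement is \( 2 \)-\( \bSigma^1_1 \) cannot be \( 2 \)-\( \bSigma^1_1 \)-complete.
\end{proof}

\end{document}
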